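\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Spectral multipliers for general potentials]{Spectral multipliers for Schr\"odinger operators on the line with general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a H\"ormander multiplier theorem for $H=-d^2/dx^2+V$ in which $V$ may have any sign and the multiplier may be singular at an energy $E$ inside the spectrum. The hypotheses involve only the solutions of $Hu=Eu$ at that one energy. If $V\in L^2(\R)$, or more generally if the spectral densities satisfy a local Szeg\H{o} condition, the theorem applies at almost every energy, on all $L^p$, $1<p<\infty$, with the sharp H\"older order. In particular the spectral projections are bounded on $L^p$. The class $L^2$ is optimal: under any monotone decay bound outside $L^2$ the projections can be unbounded for every $E>0$ and every $p\ne2$. At zero energy we obtain weak type $(1,1)$ for all potentials with a finite first moment, resonant or not, and for attractive potentials of Coulomb type.
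\end{abstract}

\maketitle

\section{Introduction}

Let $H=-d^2/dx^2+V$ be a Schr\"odinger operator on $\R$, where $V$ is real and locally integrable. We study the $L^p$ boundedness of $\mu(H-E)$, where $E\in\R$ and $\mu$ is a multiplier of H\"ormander type. The case usually considered is $E=0$. For other energies the basic example is
\[
P_E=\chi_{(-\infty,E]}(H),
\]
the partial sum operator of the eigenfunction expansion. When $V=0$ its boundedness is the theorem of M.~Riesz.

Fix an even $\Phi\in C_0^\infty([-1,1])$ equal to $1$ on $[-\frac12,\frac12]$, and put $\varphi(\lambda)=\Phi(\lambda)-\Phi(2\lambda)$, so that $\Phi+\sum_{j\ge1}\varphi(2^{-j}\cdot)=1$. With $C^s$ the H\"older space and $W_2^s$ the Sobolev space, set
\[
\|\mu\|_{C^s_{sloc}}=\sup_{t>0}\|\mu(t\cdot)\varphi\|_{C^s},\qquad
\|\mu\|_{W^s_{2,sloc}}=\sup_{t>0}\|\mu(t\cdot)\varphi\|_{W_2^s}.
\]
For $V=0$, the operator $\mu(H)$ has weak type $(1,1)$ if the second norm is finite for some $s>1/2$ \cite{Ho}. For $V\ge0$ the same holds with $W_2^s$, $s>1$, by Hebisch \cite{He}, and with $C^s$, $s>1/2$, by Duong, Ouhabaz and Sikora \cite{DOS}. These results and their extensions \cite{Bl,COSY} rest on heat kernel or wave estimates and require a nonnegative operator.

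Zheng \cite{Z} took up the problem for general $V$, where such estimates are not available. Write $L^1_\gamma=\{V:\int(1+|x|)^\gamma|V|<\infty\}$. He proved the theorem with $W_2^s$, $s>1/2$, when $V\in L^1_1$ and zero is not a resonance, and when $V\in L^1_2$. Under these hypotheses the wave operators are bounded on $L^p$, $1<p<\infty$ \cite{W,DF}, which also gives the boundedness of $P_E$. See \cite{BG} for three dimensions. All these arguments use scattering theory at every energy. For slowly decaying potentials, even modified wave operators can be unbounded for all $p\neq2$ \cite{HT}.

In this paper we show that it is enough to know the equation at the single energy $E$. By a \emph{solution} we mean a complex solution of $-u''+Vu=Eu$. Let $u_1,u_2$ be real solutions with Wronskian $W(u_1,u_2)=u_1u_2'-u_1'u_2=1$. For a bounded interval $I$ define
\[
\Omega(I)=\Big(\int_Iu_iu_j\,dx\Big)_{i,j=1,2},\qquad \rho(I)=\sqrt{\det\Omega(I)}.
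\]
The number $\rho(I)$ does not depend on the choice of $u_1,u_2$. It plays the role of the time needed to cross $I$. For $V=0$ it equals $|I|^2/\sqrt{12}$ at $E=0$, and is asymptotic to $|I|/(2k)$ at $E=k^2>0$.

We write $\|f\|_{p,I}$ for the norm in $L^p(I)$ and $q'$ for the exponent conjugate to $q$. The notation $A\lesssim B$ means $A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. The constants may depend on $V$, $E$ and the exponents.

\begin{assumption}\label{a:main}
Let $2<q\le\infty$. There is $C_0\ge2$ such that the following hold.

\textup{(a)} (Doubling) $\rho(I)\le C_0\rho(I')$ whenever $I,I'$ are dyadic intervals whose closures meet and $|I|\le2|I'|$.

\textup{(b)} (Reverse H\"older estimate) For all solutions $u$ and dyadic intervals $I$,
\begin{equation}\label{e:RH}
\|u\|_{q,I}\le C_0|I|^{\frac1q-\frac12}\|u\|_{2,I}.
\end{equation}
\end{assumption}

Apply \eqref{e:RH} to $[0,2^n)$ and $[-2^n,0)$ and let $n\to\infty$. We see that no nonzero solution is square integrable at either end. So both ends are limit point, $H$ is self-adjoint on its maximal domain, and $E$ is not an eigenvalue.

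For $t>0$, the maximal dyadic intervals with $t\rho(I)\le1$ will be called \emph{$t$-cells}. Let $D$ be a number such that, uniformly in $t$,
\begin{equation}\label{e:D}
|I_1\cup\dots\cup I_N|\lesssim N^D\min_j|I_j|\quad\text{for consecutive $t$-cells }I_1,\dots,I_N.
\end{equation}
By Lemma \ref{l:cells} such a $D$ exists. In all our applications $D=1$.

\begin{theorem}\label{t:crit}
\textup{(i)} Under Assumption \ref{a:main}, for $s>D/2$,
\begin{equation}\label{e:weak}
\|\mu(H-E)\|_{L^{q'}\to L^{q',\infty}}\lesssim\|\mu\|_{C^s_{sloc}}.
\end{equation}
Hence $\mu(H-E)$ is bounded on $L^p$ for $q'<p<q$.

\textup{(ii)} If Assumption \ref{a:main} holds for every $q<\infty$, then
\begin{equation}\label{e:strong}
\|\mu(H-E)\|_{L^p\to L^p}\lesssim\|\mu\|_{C^s_{sloc}},\qquad 1<p<\infty,\quad s>D\Big|\frac1p-\frac12\Big|.
\end{equation}

\textup{(iii)} Conversely, suppose that \eqref{e:RH} holds on all bounded intervals with some exponent $q_0>2$. Then Assumption \ref{a:main}\,\textup{(a)} holds. If $2<q\le\infty$ and \eqref{e:weak} is valid for some $s$, then \eqref{e:RH} holds with exponent $q$ on all bounded intervals.
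\end{theorem}

Thus, for the operators in (iii), the reverse H\"older estimate is necessary and sufficient for the multiplier theorem.

Our main application assumes neither decay nor sign of $V$. Call $V$ \emph{uniformly locally integrable} if $\sup_x\int_x^{x+1}|V|<\infty$. For $\im z>0$ let $\psi_\pm(\cdot,z)$ solve $-\psi''+V\psi=z\psi$, be square integrable at $\pm\infty$, and equal $1$ at $0$. The Weyl functions are $m_\pm(z)=\pm\psi_\pm'(0,z)$. Up to a factor $\pi$, $\im m_\pm(E+i0)$ are the spectral densities of the two half-line operators.

\begin{theorem}\label{t:szego}
Let $V$ be uniformly locally integrable. Suppose that on a bounded open interval $\Delta$
\begin{equation}\label{e:szego}
\int_\Delta\log\im m_\pm(E+i0)\,dE>-\infty .
\end{equation}
Then for almost every $E\in\Delta$ the following are true.

\textup{(a)} $\|\mu(H-E)\|_{L^p\to L^p}\lesssim\|\mu\|_{C^s_{sloc}}$ for all $1<p<\infty$ and $s>|1/p-1/2|$.

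\textup{(b)} For $s>1/2$, the estimate $\|\mu(H-E)\|_{L^1\to L^{1,\infty}}\lesssim\|\mu\|_{C^s_{sloc}}$ holds if and only if all solutions at energy $E$ are bounded.
\end{theorem}

The order in (a) cannot be lowered even for $V=0$, as one sees from $\mu(\lambda)=e^{i\gamma\lambda}\Phi(\lambda)$, $\gamma\to\infty$.

If $V\in L^2$, then \eqref{e:szego} holds whenever $\overline\Delta\subset(0,\infty)$. This goes back to Deift and Killip \cite{DK} and is contained in the quasi-Szeg\H{o} condition of \cite[Theorem 1.2]{KS}. It gives part (a) of the next theorem. Part (b) shows that $L^2$ is the exact borderline.

\begin{theorem}\label{t:L2}
\textup{(a)} If $V\in L^2(\R)$, the conclusions of Theorem \ref{t:szego} hold for almost every $E>0$. In particular, for these $E$ the projection $P_E$ is bounded on $L^p(\R)$ for all $1<p<\infty$.

\textup{(b)} Let $h$ be positive and nonincreasing on $[0,\infty)$, and $h\notin L^2$. There is a real $V$ with $|V(x)|\le h(|x|)$ such that $P_E$ is unbounded on $L^p(\R)$ for every $E>0$ and every $p\ne2$.
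\end{theorem}

\begin{remark}\label{r:bounded}
The ``if'' part of Theorem \ref{t:szego}\,(b) holds at every energy and does not need \eqref{e:szego}; see Subsection \ref{ss:local}. So weak type $(1,1)$ holds at all $E>0$ for $V\in L^1$, and in the interior of the bands for periodic $V$. By Christ and Kiselev \cite{CK} it holds at almost all $E>0$ for $V\in L^1+L^r$, $r<2$. For $V\in L^2$, the almost everywhere boundedness of solutions is a form of the nonlinear Carleson problem; see \cite{MTT,P,De}. We neither use nor prove it.
\end{remark}

At zero energy the method gives the following. Let $\la x\ra=1+|x|$.

\begin{theorem}\label{t:zero}
Let $s>1/2$. Then $\mu(H)$ has weak type $(1,1)$ and is bounded on $L^p$, $1<p<\infty$, in each of the following cases.

\textup{(a)} $V\in L^1_1$ and $\|\mu\|_{W^s_{2,sloc}}<\infty$.

\textup{(b)} $V=-c_\pm\la x\ra^{-\alpha}+V_1$ for $\pm x>0$, with $c_\pm>0$, $0<\alpha<2$, $V_1\in L^1_{\alpha/2}$, and $\|\mu\|_{C^s_{sloc}}<\infty$.
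\end{theorem}

Part (a) removes the resonance hypothesis from \cite[Theorem 1.4]{Z}. For dispersive estimates this step was taken in \cite{EKMT}. In (b) there are infinitely many bound states, and the projection onto their span is among the operators covered.

\subsection{Weighted estimates from a single energy}
The Calder\'on--Zygmund argument below is that of \cite{He,DM,BK}; see also \cite{Z}. What is new is the source of the weighted estimates. The number $\rho(I)$ is the Hilbert--Schmidt norm of a Volterra operator, a quantity used in \cite{KKL}. Whatever the potential, a Weyl solution at energy $E+it$ loses a fixed part of its mass on any interval with $t\rho(I)\approx1$. This replaces the heat kernel bound. The form of Theorem \ref{t:crit} is suggested by Shen's criterion for Riesz transforms \cite{Sh}.

The function $\rho$ is always superadditive. We show that \eqref{e:szego} makes it asymptotically additive at almost every energy, and that this implies \eqref{e:RH} for all finite $q$. The link between an entropy function and $\det\Omega$ is due to Bessonov and Denisov \cite{BD1,BD2}, who used it to characterize the Szeg\H{o} class of canonical systems. Lemma \ref{l:additive} is a local, pointwise counterpart of their idea. The example in Theorem \ref{t:L2}\,(b) is built from successive resonant pieces of Wigner--von Neumann type, in the spirit of \cite{N}.

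Sections \ref{s:weak} and \ref{s:L2} prove Theorem \ref{t:crit}. Sections \ref{s:szego} and \ref{s:zero} verify Assumption \ref{a:main} for Theorems \ref{t:szego} and \ref{t:zero}. Section \ref{s:example} proves Theorem \ref{t:L2}\,(b).

\section{Proof of weak type boundedness}\label{s:weak}

From now on $L=H-E$. In this section Assumption \ref{a:main} is in force. We write $3Q$ for the interval concentric with $Q$ and three times as long.

\begin{lemma}\label{l:cells}
The $t$-cells form a locally finite partition of $\R$, and each satisfies $C_0^{-1}\le t\rho(I)\le1$. There is $\gamma>0$ with the following property. If $Q$ is dyadic and $t\rho(Q)\ge1$, then $Q$ is a union of $t$-cells, and the number of $t$-cells needed to cover either component of $3Q\setminus Q$ is $\gtrsim(t\rho(Q))^\gamma$.

Moreover, \eqref{e:D} holds for some $D$. It holds with $D=1$ if $\rho(I)$ is comparable to a function of $|I|$ on dyadic intervals.
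\end{lemma}

\begin{proof}
By Minkowski's determinant inequality $\rho$ is superadditive. Together with (a), this gives for the dyadic parent $\hat I$ of $I$
\begin{equation}\label{e:parent}
(1+C_0^{-1})\rho(I)\le\rho(\hat I)\le C_0\rho(I).
\end{equation}
The first assertion follows, and so does the fact that $Q$ is a union of cells.

Let a cell $I$ of length $2^{-m}|Q|$ meet a component $Q'$ of $3Q\setminus Q$. We have $\rho(Q')\ge\rho(Q)/C_0$. If $m\ge0$, then $1\ge t\rho(I)\ge C_0^{-m-1}t\rho(Q)$. If $m<0$, then $1\ge(1+C_0^{-1})^{|m|}C_0^{-1}t\rho(Q)$, so both $|m|$ and $t\rho(Q)$ are bounded. In either case $|I|\lesssim(t\rho(Q))^{-\gamma}|Q|$ with $\gamma=1/\log_2C_0$.

Suppose that $N$ consecutive cells, one of which is $I$, have total length greater than $3\cdot2^n|I|$, $n\ge1$. They cover a component of $3Q\setminus Q$, where $Q$ is the $n$th ancestor of $I$. Hence $N\gtrsim(1+C_0^{-1})^{n\gamma}$, which gives \eqref{e:D}. Finally, if $\rho(I)$ is comparable to a function of $|I|$, then \eqref{e:parent} shows that all $t$-cells have comparable lengths.
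\end{proof}

Number the $t$-cells $I_j$, $j\in\Z$, from left to right. For $R\ge0$ put
\[
S_R(I_l)=\bigcup_{|j-l|\ge R}I_j .
\]
The proof of the next lemma is postponed to Section \ref{s:L2}.

\begin{lemma}[Weighted $L^2$ estimate]\label{l:wL2}
Let $s>0$ and let $\phi\in C^s$ be supported in $[-2,2]$. If $f\in L^2$ is supported in a $t$-cell $I$, then for all $R\ge0$
\begin{equation}\label{e:wL2}
\|\phi(L/t)f\|_{L^2(S_R(I))}\lesssim(1+R)^{-s}\|\phi\|_{C^s}|I|^{\frac1q-\frac12}\|f\|_{q'} .
\end{equation}
\end{lemma}

Let $M_2h=(M|h|^2)^{1/2}$, where $M$ is the uncentered Hardy--Littlewood maximal operator.

\begin{lemma}\label{l:pair}
In the setting of Lemma \ref{l:wL2}, let $s>D/2$ and let $h\in L^2$ be supported in $S_R(I)$. Then
\[
|\la\phi(L/t)f,h\ra|\lesssim(1+R)^{\frac D2-s}\|\phi\|_{C^s}|I|^{\frac1q}\|f\|_{q'}\inf_IM_2h .
\]
\end{lemma}

\begin{proof}
Let $A_n=S_{2^n-1}(I)\setminus S_{2^{n+1}-1}(I)$, $n\ge0$. By \eqref{e:D}, $A_n\cup I$ lies in an interval of length $\lesssim2^{nD}|I|$. Hence $\|h\|_{L^2(A_n)}\lesssim2^{nD/2}|I|^{1/2}\inf_IM_2h$. Apply the Schwarz inequality and \eqref{e:wL2} on each $A_n$, and sum over $2^{n+1}>1+R$.
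\end{proof}

\subsection{Proof of Theorem \ref{t:crit}\,(i)}
Normalize $\|\mu\|_{C^s_{sloc}}=1$. Then $\mu(L)$ has norm $\lesssim1$ on $L^2$. Put $p=q'$, and take $f\in L^p\cap L^2$ and $\alpha>0$. Let $Q_k$ be the maximal dyadic intervals on which the mean of $|f|^p$ exceeds $\alpha^p$. Write $f=g+\sum_kb_k$ with $b_k=f\chi_{Q_k}$, and $O=\bigcup_k Q_k$. Then
\[
\|g\|_2^2\le\alpha^{2-p}\|f\|_p^p,\qquad\|b_k\|_p\le2\alpha|Q_k|^{1/p},\qquad|O|\le\alpha^{-p}\|f\|_p^p .
\]
Let $h\in L^2$ vanish on $O^*=\bigcup_k3Q_k$. Set $t_k=1/\rho(Q_k)$, so that $Q_k$ is a $t_k$-cell. We split $\mu(L)b_k$ by means of $\Phi(L/t_k)$.

\smallskip\noindent{\bf a. High energy cut-off.}
Let $j\ge1$, $t=2^jt_k$ and $\phi=\mu(t\cdot)\varphi$. By Lemma \ref{l:cells}, $Q_k$ is a union of $t$-cells $I$, and for each of them $h$ is supported in $S_R(I)$ with $1+R\gtrsim2^{\gamma j}$. Since $h=0$ on $3Q_k$, we also have $\sup_{Q_k}M_2h\lesssim\inf_{Q_k}M_2h$. Lemma \ref{l:pair} and H\"older's inequality give
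\begin{align*}
|\la\phi(L/t)b_k,h\ra|&\lesssim2^{-\gamma j(s-D/2)}\sum_{I\subset Q_k}|I|^{1/q}\|b_k\|_{p,I}\,\inf_{Q_k}M_2h\\
&\lesssim2^{-\gamma j(s-D/2)}\,\alpha\int_{Q_k}M_2h .
\end{align*}
Summing over $j$, we obtain
\[
|\la\mu(L)(1-\Phi(L/t_k))b_k,h\ra|\lesssim\alpha\int_{Q_k}M_2h .
\]

\smallskip\noindent{\bf b. Low energy cut-off.}
Let $\tilde h=\mu(L)^*h$. Lemma \ref{l:pair} with $R=0$ gives
\[
|\la\mu(L)\Phi(L/t_k)b_k,h\ra|=|\la\Phi(L/t_k)b_k,\tilde h\ra|\lesssim\alpha\int_{Q_k}M_2\tilde h .
\]

Now sum over $k$ and use Kolmogorov's inequality $\int_OM_2h\lesssim|O|^{1/2}\|h\|_2$. By duality, $\mu(L)\sum_k b_k$ has norm $\lesssim\alpha|O|^{1/2}$ in $L^2(\R\setminus O^*)$. Thus
\[
\|\mu(L)f\|^2_{L^2(\R\setminus O^*)}\lesssim\alpha^{2-p}\|f\|_p^p .
\]
Chebyshev's inequality and $|O^*|\le3|O|$ prove \eqref{e:weak}. The $L^p$ bounds follow by interpolation and duality.\qed

\subsection{Proof of Theorem \ref{t:crit}\,(ii)}
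By duality and (i) we may assume that $p<2$ and $s\le D/2$. Choose $p_1\in(1,p)$ close to $1$ and $s_1>D/2$ close to $D/2$, so that $\theta s_1<s$, where $1/p=(1-\theta)/2+\theta/p_1$.

Let $\|\mu\|_{C^s_{sloc}}=1$. The functions $y\mapsto\mu(\pm e^y)$ lie in $C^s(\R)$. Their Littlewood--Paley decompositions give $\mu=\sum_{n\ge0}\mu_n$ on $\R\setminus\{0\}$, with
\[
\|\mu_n\|_\infty\lesssim2^{-ns},\qquad\|\mu_n\|_{C^{s_1}_{sloc}}\lesssim2^{n(s_1-s)} .
\]
Interpolate between the spectral theorem on $L^2$ and part (i) on $L^{p_1}$. This bounds $\mu_n(L)$ on $L^p$ by $C2^{n(\theta s_1-s)}$, which is summable.\qed

\section{Weighted $L^2$ estimates}\label{s:L2}

\subsection{The Volterra equation}
The two lemmas of this subsection do not use Assumption \ref{a:main}. In them $L$ is understood as a differential expression. Let $\Theta_q(I)$ be the supremum of $\|u\|_{q,I}/\|u\|_{2,I}$ over nonzero solutions. It is finite for every bounded interval $I$.

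\begin{lemma}\label{l:volt}
Let $Lg\in L^2(I)$, and let $u$ be the solution with the same Cauchy data as $g$ at a point $x_0\in\overline I$. Then
\begin{equation}\label{e:volt}
\|g-u\|_{2,I}\le\rho(I)\|Lg\|_{2,I},\qquad\|g-u\|_{q,I}\le2\Theta_q(I)\rho(I)\|Lg\|_{2,I}.
\end{equation}
Moreover, any two solutions satisfy
\begin{equation}\label{e:wr}
\rho(I)|W(u,v)|\le\|u\|_{2,I}\|v\|_{2,I}.
\end{equation}
\end{lemma}

\begin{proof}
With $K(x,y)=u_1(x)u_2(y)-u_2(x)u_1(y)$ we have
\[
g(x)-u(x)=\int_{x_0}^xK(x,y)Lg(y)\,dy,\qquad\iint_{I\times I}K^2=2\rho(I)^2 .
\]
The set where $y$ lies between $x_0$ and $x$ is essentially disjoint from its reflection in the diagonal. So this Volterra operator has Hilbert--Schmidt norm at most $\rho(I)$, which is the first bound. The second follows from Minkowski's inequality, because each $K(\cdot,y)$ is a solution. Finally, the Gram determinant of $u,v$ in $L^2(I)$ is $|W(u,v)|^2\rho(I)^2$, which gives \eqref{e:wr}.
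\end{proof}

Write $F_g=\im(\bar gg')$. If $-g''+Vg=zg$, then
\begin{equation}\label{e:flux}
F_g'=-(\im z)|g|^2 .
\end{equation}

\begin{lemma}\label{l:loss}
Suppose that $+\infty$ is limit point. Let $t>0$, and let $g\in L^2(a,\infty)$ satisfy $Lg=itg$ there. Then for $I=[a,b]$
\[
\int_I|g|^2\ge\frac{2t\rho(I)}{(1+t\rho(I))^2}\int_a^\infty|g|^2 .
\]
\end{lemma}

\begin{proof}
In the limit point case $F_g(+\infty)=0$, so $F_g(a)=t\int_a^\infty|g|^2$. Let $u$ be the solution with the Cauchy data of $g$ at $a$. Then $|W(u,\bar u)|=2F_g(a)$. By Lemma \ref{l:volt},
\[
2\rho(I)F_g(a)\le\|u\|_{2,I}^2\le(1+t\rho(I))^2\|g\|_{2,I}^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{l:wL2}}\label{ss:wL2}
Let $\chi_j=\chi_{I_j}$ and $B_\pm=t(L\mp it)^{-1}$. Norms of operators are taken on $L^2$, so $\|B_\pm\|\le1$. Let $f$ be supported in $I=I_l$.

Outside $I_l$ the function $g=B_\pm f$ satisfies $Lg=\pm itg$. Apply Lemma \ref{l:loss} to $g$ or $\bar g$. Each time $x$ crosses a cell to the right of $I_l$, the tail $\int_x^\infty|g|^2$ is multiplied by at most $1-(2C_0)^{-1}$. The same holds on the left by reflection. Hence, for some $c>0$,
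\begin{equation}\label{e:CT}
\|\chi_jB_\pm\chi_l\|\lesssim e^{-2c|j-l|}.
\end{equation}
Since $LB_\pm h=th\pm itB_\pm h$, \eqref{e:volt} and \eqref{e:RH} give
\[
\|B_\pm h\|_{q,I}\lesssim|I|^{\frac1q-\frac12}\big(\|B_\pm h\|_{2,I}+\|h\|_{2,I}\big).
\]
Take $h$ supported in $I_j$, use \eqref{e:CT}, and pass to adjoints. We obtain
\begin{equation}\label{e:smooth}
\|\chi_jB_+f\|_2\lesssim e^{-2c|j-l|}|I|^{\frac1q-\frac12}\|f\|_{q'} .
\end{equation}

Next consider the unitary operator $U=(L-it)(L+it)^{-1}$. Both $U=1-2iB_-$ and $U^{-1}=1+2iB_+$ satisfy \eqref{e:CT}. By induction, $\|\chi_jU^n\chi_l\|\le C^{|n|}e^{-c|j-l|}$ for $n\in\Z$. So there is $\delta>0$ such that, for all $j$,
\begin{equation}\label{e:speed}
\|\chi_{S_R(I_j)}U^n\chi_j\|\lesssim e^{-cR/2},\qquad|n|\le\delta R .
\end{equation}

Put $\phi_1(\lambda)=(\lambda-i)\phi(\lambda)$. Then $\phi_1(L/t)=\tilde\phi_1(U)$, where $\tilde\phi_1$ is a function on the unit circle with $C^s$ norm $\lesssim\|\phi\|_{C^s}$. By Jackson's theorem, $\tilde\phi_1$ is within $C(1+R)^{-s}\|\phi\|_{C^s}$ of a trigonometric polynomial of degree at most $\delta R$, in the uniform norm. The coefficients of this polynomial are $\lesssim\|\phi\|_{C^s}$. Thus \eqref{e:speed} yields
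\begin{equation}\label{e:L2L2}
\|\chi_{S_R(I_j)}\phi_1(L/t)\chi_j\|\lesssim(1+R)^{-s}\|\phi\|_{C^s}.
\end{equation}

Finally, write $\phi(L/t)f=\sum_j\phi_1(L/t)\chi_jB_+f$. If $|j-l|\le R/2$, then $S_R(I_l)\subset S_{R/2}(I_j)$, and we use \eqref{e:L2L2} and \eqref{e:smooth}. By \eqref{e:smooth} the remaining terms contribute a factor $O(e^{-cR})$. This proves \eqref{e:wL2}.\qed

\subsection{Proof of Theorem \ref{t:crit}\,(iii)}
A weight satisfying a reverse H\"older inequality on all intervals is doubling, with a constant depending only on that inequality \cite[Ch.~V]{St}. So the weights $|u|^2$ are uniformly doubling. Hence $\Omega$ is doubling as a quadratic form, and so is $\rho$. This gives Assumption \ref{a:main}\,(a).

Fix an interval $I$. Let $I_\pm$ be the components of $3I\setminus I$, and put $t=1/(8\rho(3I))$. Suppose $Lg=itg$ on one of the intervals $J=I,I_\pm,3I$, and let $u$ be the solution with the same data at a point of $\overline J$. By \eqref{e:volt},
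\begin{equation}\label{e:close}
\|g-u\|_{2,J}\le\tfrac18\|g\|_{2,J},
\end{equation}
and $g$ satisfies a reverse H\"older inequality with exponent $q_0$ on $J$. Two consequences follow. First, $|g|\ge\frac12|J|^{-1/2}\|g\|_{2,J}$ on a fixed proportion of $J$, by the Paley--Zygmund inequality. Second, by \eqref{e:wr}, two such functions $g,G$ satisfy
\begin{equation}\label{e:wr2}
|W(g,G)|\lesssim t\|g\|_{2,J}\|G\|_{2,J}\quad\text{on }\overline J .
\end{equation}

Let $f\in L^2$ be supported in $I$, and put $g=(L-it)^{-1}f$. The multipliers $t/(\lambda-it)$ have uniformly bounded $C^s_{sloc}$ norms. So \eqref{e:weak} and the first consequence give
\[
\|g\|_{2,I_\pm}\lesssim t^{-1}|I|^{\frac1q-\frac12}\|f\|_{q'} .
\]
Given a solution $u$, let $G$ solve $LG=itG$ with the same data as $u$ at a point of $I$. By \eqref{e:close} and doubling, $\|G\|_{2,I}\le\frac87\|u\|_{2,I}$ and $\|G\|_{2,3I}\lesssim\|u\|_{2,I}$. Since $W(g,G)'=fG$, applying \eqref{e:wr2} on $I_\pm$ gives
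\[
\Big|\int_IfG\Big|\lesssim|I|^{\frac1q-\frac12}\|f\|_{q'}\|u\|_{2,I}.
\]
This bounds $\|G\|_{q,I}$. By \eqref{e:volt} again,
\[
\|u\|_{q,I}\le\|G\|_{q,I}+\|G-u\|_{q,I}\le\big(C|I|^{\frac1q-\frac12}+\tfrac27\Theta_q(I)\big)\|u\|_{2,I}.
\]
Taking the supremum over $u$ we find $\Theta_q(I)\lesssim|I|^{1/q-1/2}$.\qed

\section{Reverse H\"older estimates: The Szeg\H{o} class}\label{s:szego}

\subsection{Short intervals}\label{ss:local}

\begin{lemma}\label{l:local}
Let $I=[a,b]$, $z\in\C$ and $\int_I(x-a)|V-z|\,dx\le A$. If $-g''+Vg=zg$, then for $x_0=b$
\[
\|g\|_{\infty,I}\approx|I|^{-1/2}\|g\|_{2,I}\approx|g(x_0)|+|I||g'(x_0)|,
\]
with constants depending only on $A$. If $|I|\int_I|V-z|\le A$, this holds for every $x_0\in I$. In particular, when $z=E$, we have $\rho(I)\approx|I|^2$ and \eqref{e:RH} with $q=\infty$.
\end{lemma}

\begin{proof}
Rescale so that $I=[0,1]$, and let $\ell$ be the tangent line of $g$ at $1$. Then
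\[
g(x)=\ell(x)+\int_x^1(y-x)(V(y)-z)g(y)\,dy .
\]
Gronwall's inequality gives $\sup_{[x,1]}|g|\le e^A\sup_{[x,1]}|\ell|$, and hence the upper bounds. On $J=[1-\delta,1]$, $\delta\le\frac12$, we get $\sup_J|g-\ell|\le2A\delta e^A\sup_J|\ell|$. For small $\delta=\delta(A)$ it follows that
\[
\|g\|_{2,J}\ge\tfrac12\|\ell\|_{2,J}\gtrsim|g(1)|+|g'(1)| .
\]
Under the stronger hypothesis, $|g|+|g'|$ varies by a bounded factor on $I$, again by Gronwall's inequality.
\end{proof}

In the rest of this section $V$ is uniformly locally integrable, so both ends are limit point. By Lemma \ref{l:local}, for $z$ in a bounded set,
\begin{equation}\label{e:unit}
|g(x)|^2+|g'(x)|^2\approx\int_J|g|^2\qquad\text{if }x\in J,\ 1\le|J|\le2 .
\end{equation}
For $|I|\le1$ we have \eqref{e:RH} with $q=\infty$, and $\rho(I)\approx|I|^2$. By superadditivity, $\rho(I)\gtrsim|I|$ for $|I|\ge1$. Thus Assumption \ref{a:main} holds with $D=1$ as soon as
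\begin{equation}\label{e:need}
\text{\eqref{e:RH} holds and }\rho(I)\lesssim|I|\quad\text{for dyadic $I$ with }|I|\ge1 .
\end{equation}

Suppose that all solutions are bounded. By \eqref{e:unit} the fundamental matrix is bounded. So is its inverse, since the determinant is $1$. Hence $|u|^2+|u'|^2\approx|u(0)|^2+|u'(0)|^2$ on $\R$, and \eqref{e:need} holds with $q=\infty$. This proves the ``if'' part of Theorem \ref{t:szego}\,(b), as stated in Remark \ref{r:bounded}.

\subsection{Proof of Theorem \ref{t:szego}}
The main step is the following lemma, which is proved in Subsection \ref{ss:add}.

\begin{lemma}\label{l:additive}
Suppose that $m_+$ satisfies \eqref{e:szego}. For almost every $E\in\Delta$ there is a measure $\tau$ on $[0,\infty)$, with bounded density, such that
\[
\rho(I)/\tau(I)\to1\quad\text{as }|I|\to\infty,\text{ uniformly in }I\subset[0,\infty).
\]
\end{lemma}

Fix $E$ such that the lemma applies on both half-lines and $m_\pm(E+i0)$ are finite and nonreal. Almost every $E\in\Delta$ has these properties. We work on $[0,\infty)$; the other half-line is symmetric. The lemma gives $\rho(I)\approx\tau(I)\approx|I|$ for long intervals.

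Let $q<\infty$, and let $\eta>0$ be small. Divide $[0,\infty)$ into consecutive intervals $J_n$ with $\tau(J_n)=\tau_0$. Take $\tau_0$ so large that $|J_n|\ge1$ and $|\rho(I)/\tau(I)-1|\le\eta$ for every union $I$ of consecutive $J_n$. The lengths $|J_n|$ are bounded.

Let $I$ be a union of $N$ consecutive $J_n$. Choose $u_1,u_2$ so that $\Omega(I)$ is $\rho(I)$ times the identity. Write the eigenvalues of $\Omega(J_n)$ as $\rho(J_n)e^{\pm\theta_n}$, $\theta_n\ge0$. Taking traces in $\sum_n\Omega(J_n)=\Omega(I)$, we get
\[
\sum_{J_n\subset I}\rho(J_n)\cosh\theta_n=\rho(I),\qquad\text{so}\qquad\frac1N\sum_{J_n\subset I}\cosh\theta_n\le\frac{1+\eta}{1-\eta}.
\]
Hence the mean of $\theta_n$ is $O(\sqrt\eta)$, with an absolute constant. For a nonzero solution $u=c_1u_1+c_2u_2$ put $w_n=\|u\|^2_{2,J_n}$. Then
\[
\big|\log w_n-\log\big(\tau_0(|c_1|^2+|c_2|^2)\big)\big|\le\theta_n+2\eta,\qquad J_n\subset I .
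\]
Since $I$ was arbitrary, the sequence $\log w_n$ has BMO norm $O(\sqrt\eta)$. If $\eta$ is small in terms of $q$, the John--Nirenberg and Jensen inequalities give
\begin{equation}\label{e:JN}
\frac1N\sum w_n^{q/2}\le C\exp\Big(\frac q{2N}\sum\log w_n\Big)\le C\Big(\frac1N\sum w_n\Big)^{q/2}
\end{equation}
for any $N$ consecutive indices.

By \eqref{e:unit}, $|u|^2+|u'|^2\approx w_n$ on $J_n$ and on its two neighbours. Let $I\subset[0,\infty)$ be any interval with $|I|\ge1$. It meets $\approx|I|$ of the $J_n$, and $\|u\|_{2,I}^2$ is comparable to the sum of the corresponding $w_n$. So \eqref{e:JN} implies \eqref{e:RH} on $I$. We have verified \eqref{e:need} for every $q<\infty$, and part (a) follows from Theorem \ref{t:crit}\,(ii).

It remains to prove the ``only if'' part of (b). Let $b$ be large, and put $\eps=1/\rho([0,b])\approx1/b$ and $z=E+i\eps$. By \eqref{e:volt} and \eqref{e:flux}, the solution $v$ with data $(1,m_+(z))$ at $0$ satisfies
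\[
\|v\|^2_{2,[0,b]}\le4\int_0^\infty|\psi_+(x,z)|^2dx=4\eps^{-1}\im m_+(z)\lesssim b .
\]
The real and imaginary parts of these data stay uniformly independent as $b\to\infty$. So $\Omega([0,b])\lesssim b$ in a fixed basis. Its determinant is $\gtrsim b^2$, and therefore all solutions satisfy
\begin{equation}\label{e:mean}
\|u\|^2_{2,[0,b]}\approx b\,(|u(0)|^2+|u'(0)|^2),\qquad b\ge1 .
\end{equation}
The same holds on $[-b,0]$.

An interval of length $b\ge2$ that contains $0$ lies in $[-b,b]$ and contains $[0,b/2]$ or $[-b/2,0]$. So \eqref{e:mean} extends \eqref{e:RH}, for finite $q$, to all intervals. If the weak type $(1,1)$ estimate holds, Theorem \ref{t:crit}\,(iii) now gives \eqref{e:RH} with $q=\infty$. By \eqref{e:mean}, all solutions are then bounded.\qed

\subsection{Proof of Lemma \ref{l:additive}}\label{ss:add}
After adding a constant to $V$ and dilating, we may assume that $\Delta=(-1,1)$. Let $\mathbb D_+$ be the upper half of the unit disc, $\Gamma$ its boundary arc, and $\omega_z$ its harmonic measure. Write $\psi=\psi_+$ and $m=m_+$. By \eqref{e:flux},
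\[
F_\psi(x)=\im z\int_x^\infty|\psi|^2,\qquad F_{\psi_-}(x)=-\im z\int_{-\infty}^x|\psi_-|^2 .
\]
For $I=[a,b]\subset[0,\infty)$ define
\[
\Lambda_I(z)=\log\frac{F_\psi(a)}{F_\psi(b)}=\int_I\frac{|\psi(x)|^2}{\int_x^\infty|\psi|^2}\,dx,\qquad\widetilde\Lambda_I(z)=\int_\Gamma\Lambda_I\,d\omega_z .
\]
Both are additive in $I$. By \eqref{e:unit}, $0\le\Lambda_I\lesssim|I|$ on $\mathbb D_+\cup\Gamma$.

Reflecting the Poisson kernel of the disc gives, on $\Gamma$,
\[
d\omega_z(w)=\frac{2(1-|z|^2)\im z\,\im w}{\pi|w-z|^2|\bar w-z|^2}\,|dw| .
\]
Fix $E\in\Delta$. As $\eps\downarrow0$ we have $d\omega_{E+i\eps}=\eps(1+O(\eps))\sigma(w)|dw|$ uniformly on $\Gamma$, with $\sigma$ bounded and positive. Define $\tau(I)=\frac12\int_\Gamma\Lambda_I\,\sigma\,|dw|$. This is a measure with bounded density, and
\begin{equation}\label{e:tau}
\widetilde\Lambda_I(E+i\eps)=2\eps(1+O(\eps))\tau(I).
\end{equation}
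Here and below the constants do not depend on $I$.

\smallskip\noindent{\bf a. Lower bound for $\rho$.}
Let $\im\zeta>0$. Let $g$ solve $-g''+Vg=zg$ with $g(b)=1$, $g'(b)=\zeta$, and put
\[
\Lambda_I^\zeta(z)=\log\frac{F_g(a)}{F_g(b)}=\log\Big(1+\frac{\im z}{\im\zeta}\,\|g\|_{2,I}^2\Big).
\]
This function is continuous and nonnegative on $\overline{\mathbb D_+}$. It is superharmonic in $\mathbb D_+$, because it also equals
\[
\log\im\frac{g'(a)}{g(a)}+2\log|g(a)|-\log\im\zeta .
\]
We claim that, uniformly in $\zeta$,
\begin{equation}\label{e:arc}
\Lambda_I^\zeta(w)\ge\Lambda_I(w)-4|\log\im w|-C,\qquad w\in\Gamma .
\end{equation}

This is trivial for $|I|<1$, so let $|I|\ge1$ and $z=w$. Let $f$ be $g$ or $\psi$. At points of $I$ the imaginary parts of $f'/f$ and $\psi_-'/\psi_-$ have opposite signs. Hence
\[
4F_f|F_{\psi_-}|\le|W(f,\psi_-)|^2\quad\text{on }I .
\]
In the other direction, \eqref{e:unit} and \eqref{e:flux} give
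\[
|W(f,\psi_-)|^2\lesssim(\im w)^{-2}F_f(x)|F_{\psi_-}(x)|\quad\text{whenever }F_f(x+1)\ge0 .
\]
Wronskians are constant in $x$, so
\begin{align*}
F_g(b)|F_{\psi_-}(b)|&\lesssim(\im w)^{-2}F_g(a)|F_{\psi_-}(a)|,\\
F_\psi(a)|F_{\psi_-}(a)|&\lesssim(\im w)^{-2}F_\psi(b)|F_{\psi_-}(b)| .
\end{align*}
The product of these inequalities gives \eqref{e:arc}.

The function $\log\im w$ is integrable on $\Gamma$. So superharmonicity and \eqref{e:arc} imply
\begin{equation}\label{e:lower}
\Lambda_I^\zeta(E+i\eps)\ge\widetilde\Lambda_I(E+i\eps)-C\eps .
\end{equation}
Divide by $\eps$ and let $\eps\to0$. We get $\|u\|_{2,I}^2/F_u\ge2\tau(I)-C$ for every solution $u$ at energy $E$ with $F_u>0$. Take $u=u_1+iu_2$, with $u_1,u_2$ chosen so that $\Omega(I)$ is a multiple of the identity. Then $F_u=1$ and $\|u\|^2_{2,I}=2\rho(I)$. Therefore
\begin{equation}\label{e:taurho}
\tau(I)\le\rho(I)+C .
\end{equation}

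\smallskip\noindent{\bf b. Upper bound for $\rho$.}
The function $\log\im m$ is integrable on $\partial\mathbb D_+$ for harmonic measure. On $\Delta$ this follows from \eqref{e:szego} and the local integrability of $\im m$. On $\Gamma$ it follows from $\im m\gtrsim(1+|m|^2)\im w$, a consequence of \eqref{e:unit}. Define the entropy
\[
\mathcal K(z)=\log\im m(z)-\int_{\partial\mathbb D_+}\log\im m\,d\omega_z .
\]
A positive harmonic function dominates the Poisson integral of its boundary values. Hence $\mathcal K\ge0$, by Jensen's inequality. By Fatou's theorem,
\begin{equation}\label{e:K}
\mathcal K(E+i\eps)\to0\quad\text{as }\eps\downarrow0
\end{equation}
for almost every $E\in\Delta$. From now on $E$ is such a point.

The identity
\[
\Lambda_{[0,b]}=\log\im m-\log\im\frac{\psi'(b)}{\psi(b)}-2\log|\psi(b)|
\]
shows that $\Lambda_{[0,b]}-\mathcal K$ is subharmonic in $\mathbb D_+$. It is at most $\Lambda_{[0,b]}$, hence bounded above. Also
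\[
\Lambda_{[0,b]}(z)=-\log\Big(1-\frac{\im z}{\im m(z)}\int_0^b|\psi|^2\Big)
\]
tends to $0$ nontangentially at each point of $\Delta$ where $m$ has a finite nonreal limit, that is, almost everywhere. A subharmonic function that is bounded above is dominated by the Poisson integral of its nontangential upper limits. Therefore
\[
\Lambda_{[0,b]}(z)\le\widetilde\Lambda_{[0,b]}(z)+\mathcal K(z).
\]

Let $z=E+i\eps$. Apply \eqref{e:lower} to $[0,a]$ with $\zeta=\psi'(a,z)/\psi(a,z)$. This gives $\Lambda_{[0,a]}(z)\ge\widetilde\Lambda_{[0,a]}(z)-C\eps$. Subtracting, we obtain
\[
\Lambda_I(z)\le\widetilde\Lambda_I(z)+\mathcal K(z)+C\eps .
\]
On the other hand, Lemma \ref{l:loss} gives
\[
\Lambda_I(z)\ge1-e^{-\Lambda_I(z)}\ge\frac{2\eps\rho(I)}{(1+\eps\rho(I))^2}.
\]
Fix $\delta>0$ and take $\eps=\delta/\rho(I)$. This tends to $0$ uniformly as $|I|\to\infty$. By \eqref{e:tau} and \eqref{e:K},
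\[
\frac{2\delta}{(1+\delta)^2}\le2\delta(1+o(1))\frac{\tau(I)}{\rho(I)}+o(1).
\]
Since $\delta$ is arbitrary, $\liminf\tau(I)/\rho(I)\ge1$. Together with \eqref{e:taurho}, this proves the lemma.\qed

\begin{remark}
Theorem \ref{t:crit} is not confined to absolutely continuous spectrum. Let $V(x)=\sum_n a_nv(|x|-x_n)$, where $v$ is bounded and compactly supported, $a_n$ is bounded, $x_n>0$ and $x_{n+1}/x_n\to\infty$. For $E>0$ the quantity $E|u|^2+|u'|^2$ is constant between the bumps and changes by a bounded factor across each. So between points $0\le x\le y$ it changes by a factor at most $C_\delta(\la y\ra/\la x\ra)^\delta$, for any $\delta>0$. This gives \eqref{e:need} for all $q<\infty$. Hence \eqref{e:strong} holds with $D=1$ at \emph{every} $E>0$. The class contains potentials whose half-line spectrum in $(0,\infty)$ is purely singular continuous \cite{KLS}.
\end{remark}

\section{Reverse H\"older estimates: Zero energy}\label{s:zero}

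In this section $E=0$.

\subsection{Proof of Theorem \ref{t:zero}\,(a)}
A dyadic interval lies on one side of the origin. So Lemma \ref{l:local}, or its reflection, applies to it with $A=\int|x||V|$. Hence Assumption \ref{a:main} holds with $q=\infty$ and $\rho(I)\approx|I|^2$. The $t$-cells have length $\approx t^{-1/2}$, and $D=1$. It remains to replace $C^s$ by $W^s_2$.

We use two facts about $V\in L^1_1$ from \cite{DT}; compare \cite[Lemma 5.2]{Z}. First, there are finitely many negative eigenvalues, with eigenfunctions in $L^1\cap L^\infty$. So we may assume that $\mu=0$ on $(-\infty,0)$. Second, the positive spectrum is absolutely continuous, and the distorted plane waves are bounded uniformly in $x$ and $k$. Thus, for bounded $\phi$ supported in $[\frac18,2]$,
\begin{equation}\label{e:planch}
\|\phi(H/t)f\|_2\lesssim t^{1/4}\|\phi\|_2\|f\|_1 .
\end{equation}

Let $\phi\in W_2^s$ be supported in $[\frac14,1]$, with norm $1$, and let $f$ be supported in a $t$-cell $I$. Choose $\kappa\in C_0^\infty([\frac18,2])$ equal to $1$ on $[\frac14,1]$. As in Subsection \ref{ss:wL2}, write $\phi(H/t)=\tilde\phi(U)$. Let $T$ be the partial Fourier sum of $\tilde\phi$ over $|n|\le\delta R/2$. Then $\|\tilde\phi-T\|_2\lesssim(1+R)^{-s}$. Since $s>1/2$, the coefficients of $T$ have $\ell^1$ norm $\lesssim1$. Now
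\[
\phi(H/t)f=(\tilde\phi-T)(U)\kappa(H/t)f+T(U)\kappa(H/t)f .
\]
By \eqref{e:planch}, the first term has $L^2$ norm $\lesssim(1+R)^{-s}|I|^{-1/2}\|f\|_1$. In the second term, split $\kappa(H/t)f$ into its parts on and off $S_{R/2}(I)$. Lemma \ref{l:wL2} for the smooth function $\kappa$, together with \eqref{e:speed}, gives the same bound in $L^2(S_R(I))$.

Thus \eqref{e:wL2} holds for such $\phi$ with the norm of $W_2^s$. Lemma \ref{l:pair} and the proof of Theorem \ref{t:crit}\,(i) then apply without change.\qed

\subsection{Proof of Theorem \ref{t:zero}\,(b)}
On $\pm x>0$ put $k(x)=\sqrt{c_\pm}\la x\ra^{-\alpha/2}$. Make the Liouville substitution $y=\int_0^xk$, $v=k^{1/2}u$. The equation $-u''+Vu=0$ becomes
\[
-v_{yy}+k^{-2}\big(V_1+O(\la x\ra^{-2})\big)v=v .
\]
The new potential is integrable in $y$, because $V_1\in L^1_{\alpha/2}$ and $\alpha<2$. So $|v|+|v_y|$ is comparable to its initial value. For solutions normalized by $|u(0)|+|u'(0)|=1$, this gives
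\begin{equation}\label{e:WKB}
\la x\ra^{-\alpha/4}|u(x)|+\la x\ra^{\alpha/4}|u'(x)|\approx1 .
\end{equation}

Let $X_I=\sup_I\la x\ra$. If $|I|\lesssim X_I^{\alpha/2}$, then $\la x\ra\approx X_I$ on $I$ and $|I|\int_I|V|\lesssim1$, so Lemma \ref{l:local} applies. A longer interval can be cut into pieces $J$ with $|J|\approx X_J^{\alpha/2}$. For such $I$, Lemma \ref{l:local} and \eqref{e:WKB} give
\[
\|u\|_{2,I}^2\approx\int_I\la x\ra^{\alpha/2}dx\approx|I|X_I^{\alpha/2},\qquad\|u\|^2_{\infty,I}\lesssim X_I^{\alpha/2}.
\]
Hence \eqref{e:RH} holds with $q=\infty$ on all intervals, and
\[
\rho(I)\approx|I|\min\big(|I|,X_I^{\alpha/2}\big).
\]
This formula implies Assumption \ref{a:main}\,(a). It also shows that two $t$-cells with $X_{I'}\ge X_I/2$ satisfy $|I'|\lesssim|I|$.

Let $K$ be a union of $N$ consecutive cells, one of which is $I$. On the quarter of $K$ next to its endpoint farthest from $0$ we have $\la x\ra\ge X_I/2$. That quarter is covered by at most $N$ cells of length $\lesssim|I|$. So \eqref{e:D} holds with $D=1$, and Theorem \ref{t:crit}\,(i) applies.\qed

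\section{Potentials outside $L^2$}\label{s:example}

\subsection{A resonant block}
Let $\xi(y)=(2+y^2)^{-1/4}/\log(2+y^2)$. This function lies in $L^2$, but in no $L^p$ with $p<2$. The function $\beta=-\xi'/\xi$ is smooth and bounded.

\begin{lemma}\label{l:block}
Let $N\ge2$ and $p=2-1/N$. There are $e\in[-1,1]$ and $R\ge1$ with the following property. Suppose that $N^{-1}\le k\le N$ and $\ell\ge R$. Let $V$ be a bounded real potential with
\[
V(x)=4k\ell^{-1}\beta(x/\ell)\sin2kx\qquad\text{for }|x|\le R\ell .
\]
Then $\|P_E\|_{L^p\to L^p}\ge N$ whenever $|\ell(E-k^2)/(2k)-e|\le1/R$.
\end{lemma}

\begin{proof}
The Dirac operator
\[
\mathcal D(a,b)=(-b'+\beta b,\;a'+\beta a)
\]
is self-adjoint in $L^2(\R;\C^2)$, with core $C_0^\infty$. Its kernel is spanned by $(\xi,0)$. So the orthogonal projection onto the kernel is unbounded on $L^p$. This projection is the strong limit of $\Pi_e-\Pi_{-e}$ as $e\downarrow0$, where $\Pi_e=\chi_{(-\infty,e]}(\mathcal D)$. Hence there are $e\in[-1,1]$, not an eigenvalue of $\mathcal D$, and $F_0,G_0\in C_0^\infty$ with
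\begin{equation}\label{e:big}
|\la\Pi_eF_0,G_0\ra|>2N\|F_0\|_p\|G_0\|_{p'} .
\end{equation}

Suppose that, with this $e$, the assertion fails for each $R=n$. Let $k_n,\ell_n,H_n,E_n$ be the corresponding data. Put
\[
A_n=\frac{\ell_n}{2k_n}(H_n-k_n^2),\qquad e_n=\frac{\ell_n}{2k_n}(E_n-k_n^2),
\]
so that $e_n\to e$. For $F=(a,b)$ define
\begin{align*}
J_nF&=(2/\ell_n)^{1/2}\,(a\cos k_nx+b\sin k_nx),\\
r_n&=-(2/\ell_n)^{1/2}\,\frac{\beta}{4k_n\ell_n}\,(a\sin3k_nx-b\cos3k_nx),
\end{align*}
where $a,b,\beta$ are evaluated at $x/\ell_n$. The operators $J_n$ have norm at most $\sqrt2$ on $L^2$. By the Riemann--Lebesgue lemma, $\la J_nF,J_nG\ra\to\la F,G\ra$.

Let $F\in C_0^\infty$. We use the identity
\[
2\sin2\theta\,(a\cos\theta+b\sin\theta)=b\cos\theta+a\sin\theta+a\sin3\theta-b\cos3\theta .
\]
In $A_nJ_nF$ the terms of frequency $k_n$ give $J_n\mathcal DF$, up to $O(\ell_n^{-1})$ in $L^2$. The terms of frequency $3k_n$ are cancelled by the leading part $4k_n\ell_nr_n$ of $A_nr_n$. Thus
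\[
\|r_n\|_2+\|A_n(J_nF+r_n)-J_n\mathcal DF\|_2=O(\ell_n^{-1}).
\]
For nonreal $z$ the set $(\mathcal D-z)C_0^\infty$ is dense. It follows that
\[
\|(A_n-z)^{-1}J_nF-J_n(\mathcal D-z)^{-1}F\|_2\to0\qquad\text{for all }F\in L^2 .
\]

So the spectral measure of $A_n$ at $J_nF$ converges weakly to that of $\mathcal D$ at $F$, since the Stieltjes transforms and the total masses converge. The limit has no atom at $e$. By polarization,
\[
\la\chi_{(-\infty,e_n]}(A_n)J_nF_0,J_nG_0\ra\to\la\Pi_eF_0,G_0\ra .
\]
The projection on the left is $\chi_{(-\infty,E_n]}(H_n)$, whose $L^p$ norm is less than $N$ by assumption. Also $\|J_nF_0\|_p\|J_nG_0\|_{p'}\le2\|F_0\|_p\|G_0\|_{p'}$. This contradicts \eqref{e:big}.
\end{proof}

\subsection{Proof of Theorem \ref{t:L2}\,(b)}
Lemma \ref{l:block} applies to any translate of the block, whatever the bounded potential is elsewhere. Fix $N$. A block with parameter $\ell$ occupies a length $2R\ell$ and has amplitude at most $4N\|\beta\|_\infty/\ell$. It forces $\|P_E\|_{L^p\to L^p}\ge N$ on an energy window of length at least $4/(NR\ell)$. If $\ell$ is large, we can choose $k$ to put the centre of this window at any point of $[2N^{-2},N^2/2]$.

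Let $h_n=\min(1,h(2^{n+1}))$. Since $h\notin L^2$ is monotone, $\sum_n2^nh_n^2=\infty$. On $[2^n,2^{n+1}]$ use blocks with $\ell=C_N/h_n$, where $C_N$ is a large constant. They obey $|V|\le h$, and there is room for $\lfloor c_N2^nh_n\rfloor$ of them. Their windows have total length at least $c_N'\lfloor c_N2^nh_n\rfloor h_n$. The sum of these lengths over $n$ diverges, because the indices with $c_N2^nh_n<1$ contribute a finite amount to $\sum_n2^nh_n^2$.

So finitely many blocks, placed as far to the right as we wish, have windows covering $[2N^{-2},N^2/2]$. Do this successively for $N=2,3,\dots$, and put $V=0$ elsewhere. For each $E>0$, the norm of $P_E$ on $L^{2-1/N}$ is then at least $N$ for all large $N$. If $P_E$ were bounded on some $L^p$ with $p\ne2$, these norms would stay bounded, by duality and interpolation.\qed

\end{document}
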